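\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\us}{\underline s}
\newcommand{\eps}{\varepsilon}

\title[Relaxation for conservative alignment models]{Exponential relaxation for all conservative Fokker--Planck--alignment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Fokker--Planck--alignment equation on the torus for an arbitrary conservative environmental averaging model, under the usual bounds on the communication strength. We prove that every entropy solution converges to the global Maxwellian in relative entropy. The convergence is exponential if the initial datum has a velocity moment of order greater than $6n+4$. It is exponential for all finite-entropy data if the communication kernel is bounded below near the diagonal. The rate is independent of the data and has the optimal order in the noise intensity. No regularity, spectral gap or $L^2\to L^\infty$ bound is required of the averaging. In particular, the result covers large-data weak solutions of the Vlasov--Fokker--Planck equation with purely local alignment.
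\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $\T^n=\R^n/\mathbb Z^n$, $n\ge1$, and $\sigma>0$. We study
\begin{equation}\label{FPA}
\partial_tf+v\cdot\nabla_xf=s_\rho\,\nabla_v\cdot\big(\sigma\nabla_vf+(v-[u]_\rho)f\big),
\qquad \rho=\int f\,dv,\quad \rho u=\int vf\,dv .
\end{equation}
Following Shvydkoy \cite{S24}, a \emph{model} assigns two objects to each probability density $\rho$ on $\T^n$. The first is a strength $s_\rho(x)\ge0$. The second is a linear order-preserving operator $[\cdot]_\rho$ on $L^2(s_\rho\rho\,dx)$ with $[1]_\rho=1$, which acts on vector fields coordinatewise. The model is \emph{conservative} if $\int[g]_\rho s_\rho\rho\,dx=\int g\,s_\rho\rho\,dx$ for all $g$ and $\rho$.

As in \cite[Sections 2--3]{S24}, we always assume that the strength is bounded, and is positive where there is mass nearby:
\begin{equation}\label{S}
\us\big(\rho(B_r(x))\big)\le s_\rho(x)\le\bar s\qquad\text{for $\rho$-a.e. }x. \tag{S}
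\end{equation}
Here $r\in(0,\frac12)$, $\bar s<\infty$ and the nondecreasing function $\us:(0,1]\to(0,\infty)$ do not depend on $\rho$. We put
\[
s_*=\us(|B_r|/2).
\]
Taking $\rho\equiv1$ shows that $s_*\le\bar s$.

Many models also have a nonnegative kernel that is bounded below near the diagonal by a constant $c_0>0$:
\begin{equation}\label{K}
s_\rho(x)[g]_\rho(x)=\int\phi_\rho(x,y)g(y)\rho(y)\,dy,\qquad
\phi_\rho(x,y)\ge c_0\mathbf 1_{|x-y|<r}\quad \rho\otimes\rho\text{-a.e.} \tag{K}
\end{equation}
Let $\phi\ge0$ be bounded, even and bounded below near $0$. The following models from \cite{S24} are conservative and satisfy \eqref{S}. The first three also satisfy \eqref{K}.
\begin{itemize}
\item Cucker--Smale: $s_\rho=\rho*\phi$ and $[u]_\rho=((\rho u)*\phi)/(\rho*\phi)$.
\item The mollified model $\mathcal M_\phi$: $s_\rho=1$ and $[u]_\rho=\phi*\big(((\rho u)*\phi)/(\rho*\phi)\big)$, where $\int\phi=1$.
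\item The segregation model $\mathcal M_{\rm seg}$: $s_\rho=1$ and $[u]_\rho=\sum_lg_l\,(\int g_lu\rho)/(\int g_l\rho)$, where $(g_l)$ is a finite smooth partition of unity.
\item Local alignment: $s_\rho=1$ and $[u]_\rho=u$, that is,
\begin{equation}\label{local}
\partial_tf+v\cdot\nabla_xf=\sigma\Delta_vf+\nabla_v\cdot\big((v-u)f\big).
\end{equation}
\end{itemize}

A \emph{weak solution} is a narrowly continuous curve $(f(t))_{t\ge0}$ of probability densities on $\T^n\times\R^n$ that has locally bounded kinetic energy and solves \eqref{FPA} in distributions. The coefficients $s=s_\rho$ and $w=[u]_\rho$ are required to be measurable in $(t,x)$. For a conservative model the momentum $\bar u=\iint vf$ is constant. Set
\begin{gather*}
\mu(v)=(2\pi\sigma)^{-n/2}e^{-|v-\bar u|^2/2\sigma},\qquad H(t)=\iint f\log\frac f\mu\,dv\,dx,\\
D(t)=\frac1\sigma\iint s\,\frac{|\sigma\nabla_vf+(v-u)f|^2}{f}\,dv\,dx+\frac1\sigma\int u\cdot(u-w)\,s\rho\,dx .
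\end{gather*}
An \emph{entropy solution} is a weak solution such that $H(0)<\infty$, $f(t,x,\cdot)\in W^{1,1}_{\rm loc}$ for a.e.\ $(t,x)$, and
\begin{equation}\label{EI}
H(t_2)+\int_{t_1}^{t_2}D\,dt\le H(t_1)\qquad(0\le t_1\le t_2).
\end{equation}
The solutions in the relaxation theorems of \cite{S24,S25} satisfy \eqref{EI} with equality. Recall that $\|f(t)-\mu\|_{L^1}^2\le2H(t)$.

\subsection{Previous results}
Relaxation for data near equilibrium was proved by Duan, Fornasier and Toscani \cite{DFT} for the Cucker--Smale model, and by Choi \cite{Choi} for \eqref{local}.

For large data, Shvydkoy \cite[Theorem 1.2 and Section 8]{S24} proved exponential relaxation of classical solutions for the Cucker--Smale model with a smooth kernel $\phi=\psi*\psi$. His general theorem concerns conservative models with three further properties:
\begin{enumerate}
\item[(i)] a smooth kernel;
\item[(ii)] a spectral gap for $[\cdot]_\rho$;
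\item[(iii)] a uniform bound for $s_\rho[\cdot]_\rho:L^2(\rho)\to L^\infty$.
\end{enumerate}
The strongest result we know of is in his subsequent paper \cite[Theorem 1.1 and the comments after it]{S25}. It gives existence, regularization and exponential relaxation for regular symmetric models with a kernel bounded below near the diagonal and with property (iii). The data are bounded and have $n+4$ velocity moments. In both papers the rate depends on the initial datum.

Property (iii) fails for $\mathcal M_\phi$ and $\mathcal M_{\rm seg}$ with short-range communication. For these models, large-data relaxation was obtained under the a priori assumption $\sup_t\|u(t)\|_\infty<\infty$; see \cite{S22} and the end of \cite[Section 8]{S24}. For \eqref{local} all of (i)--(iii) fail, and we know of no relaxation rate for general large data. Recent exponential convergence results for related nonlinear kinetic equations assume weakly inhomogeneous data \cite{Song}, or bounds on the solution that are uniform in time \cite{CKS,Lee}.

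\subsection{New results}
We show that none of (i)--(iii) is needed.

\begin{theorem}\label{main}
There is $c_n>0$, depending only on $n$, such that the following holds. Let $f$ be an entropy solution of \eqref{FPA} for a conservative model satisfying \eqref{S}.
\begin{enumerate}
\item[(a)] $H(t)\to0$ as $t\to\infty$.
\item[(b)] If $\iint|v-\bar u|^qf(0)\le m_q<\infty$ for some $q>6n+4$, then
\begin{equation}\label{decay}
H(t)\le2H(0)\,e^{C_1H(0)}\,e^{-\lambda t}\qquad(t\ge0)
\end{equation}
with $\lambda=c_n\min\{\sigma/\bar s,\ s_*\}$ and $C_1=C_1(n,\sigma,r,\bar s,\us,q,m_q)$.
\item[(c)] If the model satisfies \eqref{K}, then \eqref{decay} holds with no moment assumption, with
\[
\lambda=c_n|B_r|\min\{\sigma/\bar s,\ c_0|B_r|\},\qquad C_1=C_1(n,\sigma,r,\bar s,c_0).
\]
\end{enumerate}
\end{theorem}

For constant strength, \eqref{EI} holds automatically (Proposition \ref{identity}). This gives the following.

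\begin{corollary}\label{cor}
Every weak solution of \eqref{local} with $H(0)<\infty$ satisfies $H(t)\to0$. If $f(0)$ also has a moment of order $q>6n+4$, then \eqref{decay} holds with $\lambda=c_n\min\{\sigma,1\}$. For $\mathcal M_\phi$ and $\mathcal M_{\rm seg}$, every weak solution with $H(0)<\infty$ relaxes exponentially, at a rate independent of the solution.
\end{corollary}

Part (c) contains the large-data relaxation statements of \cite{S24,S25} described above. It removes the smoothness of the kernel, property (iii), the boundedness and higher moments of the datum, and the dependence of the rate on the datum. Parts (a) and (b) need no communication between distinct points. For constant strength, the rate in (b) is optimal in this class of models up to the value of $c_n$ (Remark \ref{sharp}).

We do not treat non-conservative models such as that of Motsch and Tadmor, and we do not know whether the moment condition in (b) is necessary. Existence of solutions is not discussed here. For that see \cite{S24,S25}, and \cite{KMT} for local alignment in the whole space.

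\subsection{Method}
The main tool is a rigidity estimate, Theorem \ref{rigid}. It says that a density which almost solves free transport, and is almost a local Maxwellian, is close to one global Maxwellian. The estimate is linear in the defect and needs no smallness or a priori bound. It controls the entropy by the dissipation, apart from the kinetic energy in an exceptional set. The mass of that set is \emph{superlinearly} small in the dissipation. Conservativity implies that velocities spread at most diffusively, and the superlinear gain is enough to overcome this spreading.

The rigidity of transported local Maxwellians is central to the work of Desvillettes and Villani \cite{DV}. Time-averaged coercivity estimates for the linear kinetic Fokker--Planck equation appear in \cite{AAMN} and, in entropic form, in \cite{LL}. Lee \cite{Lee} uses phase mixing over a long time window to control the collision invariants, in $L^2$ and under pointwise bounds on the solution. Step 1 of our proof of Theorem \ref{rigid} is a nonlinear $L^1$ argument in a similar spirit. The device of adding $\Delta_v$ to a transport equation in order to use Kolmogorov's kernel comes from kinetic regularity theory \cite{PP,GM}.

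\subsection*{Notation and standard facts}
We write $Y=\partial_t+v\cdot\nabla_x$, $\gamma(v)=(2\pi)^{-n/2}e^{-|v|^2/2}$ and $\gamma_c=\gamma(\cdot-c)$. Constants $C$ depend only on $n$, and further dependence is shown by subscripts. We use the Gaussian Poincar\'e inequalities in $L^1$ \cite{Pisier} and in $L^2$,
\[
\int|\varphi|\,d\gamma\le\sqrt{\pi/2}\int|\nabla\varphi|\,d\gamma,\qquad
\int\varphi^2d\gamma\le\int|\nabla\varphi|^2d\gamma\qquad\Big(\int\varphi\,d\gamma=0\Big).
\]
We also use Gross's inequality \cite{Gross}: $\int h\log h\,d\gamma\le\frac12\int|\nabla h|^2h^{-1}d\gamma$ for $h\ge0$ with $\int h\,d\gamma=1$.

Finally, let
\[
\Psi(z)=\frac{z^2}{1+z}\qquad(z\ge0).
\]
This function is convex and increasing. It satisfies $\Psi(z)\le\min\{z,z^2\}$, and $\Psi(Kz)\le K^2\Psi(z)$ for $K\ge1$. Hence $\Psi(z_1+z_2)\le2z_1^2+2z_2$.

\section{Estimates in the velocity variable}

In this section $f\ge0$ is a function of $v$ alone, with $(1+|v|^2)f\in L^1$. Its mass is $\rho$ and its mean is $u$, with $u=0$ if $\rho=0$. We write $M=\rho\gamma_u$. We call $f$ \emph{admissible} if
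\begin{equation}\label{xi}
\nabla f+(v-u)f=\xi f\quad\text{for some $\xi$ with}\quad\int|\xi|^2f\,dv<\infty .
\end{equation}
In that case $(1+|v|)\nabla f\in L^1$ and $\int\xi f\,dv=0$.

\begin{lemma}\label{bern}
For admissible $f$ and $f'$,
\begin{align}
\|f-M\|_1+\|\nabla(f-M)\|_1&\le C\|\xi f\|_1,\label{b1}\\
|\rho-\rho'|+\rho'\min\{1,|u-u'|\}&\le C\|M-M'\|_1,\label{b2}\\
\|\nabla(f-f')\|_1&\le C\big(\|f-f'\|_1+\|\xi f\|_1+\|\xi'f'\|_1\big).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{b1}, translate so that $u=0$, and let $\varphi=(f-M)/\gamma$. Then $\gamma\nabla\varphi=\xi f$ and $\int\varphi\,d\gamma=0$. The $L^1$ Poincar\'e inequality therefore bounds $\|f-M\|_1$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$. The field $v\langle v\rangle^{-1}|\varphi|\gamma$ is in $W^{1,1}$, so its divergence has integral zero. This gives
\[
\int\frac{|v|^2}{\langle v\rangle}|\varphi|\,d\gamma\le\int(|\nabla\varphi|+n|\varphi|)\,d\gamma .
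\]
Hence $\|v(f-M)\|_1\le C\|\xi f\|_1$. Since $\nabla(f-M)=\xi f-v(f-M)$, we obtain \eqref{b1}.

Next, $|\rho-\rho'|\le\|M-M'\|_1$ and
\[
M-M'=(\rho-\rho')\gamma_u+\rho'(\gamma_u-\gamma_{u'}).
\]
Since $\min\{1,|u-u'|\}\le C\|\gamma_u-\gamma_{u'}\|_1$, this yields \eqref{b2}. We also have $\|\nabla\gamma_u-\nabla\gamma_{u'}\|_1\le C\min\{1,|u-u'|\}$. So the same decomposition and \eqref{b2} give $\|\nabla(M-M')\|_1\le C\|M-M'\|_1$. Together with \eqref{b1}, this proves \eqref{b3}.
\end{proof}

\begin{lemma}\label{loc}
Let $f$ be admissible and let $a(v)$ be a vector field. Put
\[
\ell=\|f-\gamma\|_1,\qquad j=\int(|a|^2+|\xi|^2)f\,dv,\qquad Z=|f-\gamma|+|af+\nabla(f-\gamma)| .
\]
Then
\begin{gather}
|u|^2\le C(\ell^2+j)\quad\text{if }\ell\le\tfrac12,\label{l1}\\
\int\Psi(Z/\gamma)\,d\gamma\le C\big(\Psi(\ell)+j\big)\quad\text{for every value of }\ell.\label{l2}
\end{gather}
\end{lemma}

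\begin{proof}
Suppose first that $\ell>\frac12$. Then $\rho\le1+\ell\le3\ell$ and $\ell\le3\Psi(\ell)$. Using $\Psi(z)\le z$ and \eqref{b3} with $f'=\gamma$, we get
\[
\int\Psi(Z/\gamma)\,d\gamma\le\|Z\|_1\le C(\ell+\sqrt{\rho j})\le C(\Psi(\ell)+j).
\]

Now let $\ell\le\frac12$, so that $\frac12\le\rho\le\frac32$. By \eqref{b1} and \eqref{b2},
\begin{equation}\label{umin}
\min\{1,|u|^2\}\le C(\ell^2+j).
\end{equation}
Multiplying \eqref{xi} by $v-u$ and integrating gives $\int|v-u|^2f\le2n\rho+j$. Moreover $\int\min\{f,\gamma\}\ge1-\ell\ge\frac12$. Therefore
\[
\tfrac12|u|^2\le\int|u|^2\min\{f,\gamma\}\le2\int|v|^2\gamma+2\int|v-u|^2f\le C(1+j).
\]
If $|u|\le1$, then \eqref{umin} is \eqref{l1}. If $|u|>1$, then \eqref{umin} gives $1\le C(\ell^2+j)$, and the last display gives \eqref{l1}.

It remains to prove \eqref{l2} for $\ell\le\frac12$. Let $h=f/\gamma$ and $\zeta=\sqrt h-1$. By \eqref{xi}, $\nabla\zeta=\frac12(\xi+u)\sqrt h$. So \eqref{l1} gives $\int|\nabla\zeta|^2d\gamma\le C(\ell^2+j)$. Let $m=\int\sqrt h\,d\gamma\le\sqrt\rho$. The $L^2$ Poincar\'e inequality gives
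\[
(\sqrt\rho-m)^2\le\rho-m^2\le\int|\nabla\zeta|^2d\gamma .
\]
Since $|\sqrt\rho-1|\le\ell$, it follows that $\int\zeta^2d\gamma=\rho-m^2+(m-1)^2\le C(\ell^2+j)$. Gaussian integration by parts gives $\int|v|^2\zeta^2d\gamma\le\int(2n\zeta^2+4|\nabla\zeta|^2)\,d\gamma$. Thus the function
\[
L=|a+\xi+u|\sqrt h+(1+|v|)|\zeta|
\]
satisfies $\int L^2d\gamma\le C(\ell^2+j)$. Finally,
\[
af+\nabla(f-\gamma)=(a+\xi+u)f-v(f-\gamma),\qquad h=(1+\zeta)\sqrt h,\qquad h-1=2\zeta+\zeta^2 .
\]
Hence $Z/\gamma\le2L+L^2$, and so $\Psi(Z/\gamma)\le10L^2$. As $\ell^2\le\frac32\Psi(\ell)$, this proves \eqref{l2}.
\end{proof}

\section{The rigidity estimate}

Write $Q=(0,T)\times\T^n\times\R^n$.

\begin{theorem}\label{rigid}
There is $T=T(n)\ge2$ with the following property. Let $(f(t))_{0\le t\le T}$ be a narrowly continuous curve of probability densities such that $f(t,x,\cdot)$ is admissible for a.e.\ $(t,x)$. Suppose that
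\[
Yf+\nabla_v\cdot(af)=0\ \text{ in }Q,\qquad \cA:=\int_Q(|a|^2+|\xi|^2)f<\infty .
\]
Then there is $c\in\R^n$ such that $\ell(t,x)=\|f(t,x,\cdot)-\gamma_c\|_{L^1(\R^n)}$ satisfies
\begin{align}
\|\ell\|_{L^1((0,T)\times\T^n)}&\le C\int_Q(|a|+|\xi|)f,\label{r1}\\
\|\Psi(\ell)\|_{L^p((0,T)\times\T^n)}&\le C_p\,\cA\qquad\text{for all }1<p<\frac{3n+2}{3n+1}.\label{r2}
\end{align}
\end{theorem}

We begin with a linear lemma. Let $G_\theta$ be the periodization of the centered Gaussian density on $\R^n$ with covariance $\theta^3I$. Then $\int_{\T^n}G_\theta=1$, and
\begin{equation}\label{G}
\|G_\theta\|_{L^p(\T^n)}\le C\theta^{-\frac{3n}2(1-\frac1p)}\qquad(0<\theta\le1).
\end{equation}

\begin{lemma}\label{kolm}
Let $T\ge2$, and let $g$ be a difference of two narrowly continuous curves of probability densities. Suppose that $Yg=\nabla_v\cdot R$ in $Q$, with $R$ and $\nabla_vg$ in $L^1(Q)$. Then the following hold, with $C$ independent of $T$.
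\begin{enumerate}
\item[(1)] If $\int_{\T^n}g\,dx=0$, then
\[
\|g\|_{L^1(Q)}\le CT^{-1/2}\big(\|g\|_{L^1(Q)}+\|\nabla_vg\|_{L^1(Q)}\big)+CT^{3/2}\|R\|_{L^1(Q)}.
\]
\item[(2)] Let $Z=|g|+|R-\nabla_vg|$. For a.e.\ $(t,x)\in(1,T)\times\T^n$,
\[
\int|g(t,x,v)|\,dv\le C\int_0^1\!\!\iint\theta^{-1/2}G_\theta(x-y-\theta v)\,Z(t-\theta,y,v)\,dy\,dv\,d\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nu>0$. Let $V_\theta$ be $\sqrt{2\nu}$ times a standard Brownian motion in $\R^n$, let $X_\theta=\int_0^\theta V_{\theta'}\,d\theta'$, and set
\[
P_\theta\varphi(x,v)=\E\,\varphi(x+\theta v+X_\theta,\ v+V_\theta),\qquad\varphi\in C_c^\infty(\T^n\times\R^n).
\]
Then $\partial_\theta P_\theta\varphi=(v\cdot\nabla_x+\nu\Delta_v)P_\theta\varphi$. With $S=R-\nu\nabla_vg$ we have $(Y-\nu\Delta_v)g=\nabla_v\cdot S$. We test this equation with $t'\mapsto P_{t-t'}\varphi$, which is smooth and decays rapidly in $v$. This gives
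\begin{equation}\label{duh}
\iint g(t)\varphi=\iint g(t-\tau)P_\tau\varphi-\int_0^\tau\!\!\iint S(t-\theta)\cdot\nabla_vP_\theta\varphi\,d\theta
\qquad(0<\tau\le t).
\end{equation}
Each coordinate pair of $(X_\theta,V_\theta)$ has covariance
$2\nu\left(\begin{smallmatrix}\theta^3/3&\theta^2/2\\ \theta^2/2&\theta\end{smallmatrix}\right)$.
Gaussian integration by parts gives $\nabla_xP_\theta\varphi=\E[\varphi(\cdots)U_\theta]$ and $\nabla_vP_\theta\varphi=\E[\varphi(\cdots)W_\theta]$, where
\[
U_\theta=\frac{6X_\theta-3\theta V_\theta}{\nu\theta^3},\quad
W_\theta=\frac{3X_\theta-\theta V_\theta}{\nu\theta^2},\qquad
\E|U_\theta|^2=\frac{6n}{\nu\theta^3},\quad \E|W_\theta|^2=\frac{2n}{\nu\theta}.
\]

(1) Take $\tau=T/2$. Since $g$ has zero mean in $x$, we may replace $P_\tau\varphi(x,v)$ by $P_\tau\varphi(x,v)-P_\tau\varphi(0,v)$ in the first term on the right of \eqref{duh}. Taking the supremum over $|\varphi|\le1$ gives, for $t\in(\tau,T)$,
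\[
\|g(t)\|_1\le C(\nu\tau^3)^{-1/2}\|g(t-\tau)\|_1+C\int_0^\tau(\nu\theta)^{-1/2}\|S(t-\theta)\|_1\,d\theta .
\]
Integrating in $t$, we find
\[
\int_\tau^T\|g(t)\|_1\,dt\le C(\nu\tau^3)^{-1/2}\|g\|_{L^1(Q)}+C(\tau/\nu)^{1/2}\big(\|R\|_{L^1(Q)}+\nu\|\nabla_vg\|_{L^1(Q)}\big).
\]
Now choose $\nu=\tau^{-2}$. The function $g(T-t,-x,v)$ satisfies the same hypotheses, with $R$ replaced by $-R(T-t,-x,v)$. So the same bound holds for the integral over $(0,\tau)$.

(2) Take $\nu=1$. The pair $(X_\theta,W_\theta)$ has the law of $(\theta^{3/2}X_1,\theta^{-1/2}W_1)$. The density of $X_1$ is a multiple of $e^{-3|z|^2/4}$, and $\E[\,|W_1|\mid X_1=z]\le C(1+|z|)$. Moreover $(1+|z|)e^{-3|z|^2/4}\le C\gamma(z)$. Hence, if $|\varphi(x,v)|\le\chi(x)$ with $\chi$ smooth and nonnegative, then
\[
|P_\theta\varphi(y,v)|+\theta^{1/2}|\nabla_vP_\theta\varphi(y,v)|\le C\int_{\T^n}\chi(x)G_\theta(x-y-\theta v)\,dx .
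\]
Insert this in \eqref{duh} and average over $\tau\in(0,1)$, using $1\le\tau^{-1/2}$. The supremum over all such $\varphi$ gives the asserted inequality integrated against $\chi(x)\,dx$. Since $\chi\ge0$ is arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\cA_1=\int_Q(|a|+|\xi|)f$, so that $\cA_1^2\le2T\cA$. By \eqref{b3} with $f'=0$, we have $\nabla_vf\in L^1(Q)$.

\smallskip
\emph{Step 1: $f$ is almost independent of $x$.} For $y\in\T^n$ let $g(t,x,v)=f(t,x+y,v)-f(t,x,v)$. This function has zero mean in $x$, and $Yg=\nabla_v\cdot R$ with $\|R\|_{L^1(Q)}\le2\cA_1$. By \eqref{b3},
\[
\|\nabla_vg\|_{L^1(Q)}\le C\big(\|g\|_{L^1(Q)}+\cA_1\big).
\]
Lemma \ref{kolm}(1) therefore gives $\|g\|_{L^1(Q)}\le CT^{-1/2}\|g\|_{L^1(Q)}+CT^{3/2}\cA_1$, with $C$ independent of $T$. We now fix $T=T(n)\ge2$ so large that $CT^{-1/2}\le\frac12$ and, for later use,
\begin{equation}\label{Tchoice}
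\sum_{k\in\mathbb Z^n\setminus\{0\}}e^{-\pi^2T^2|k|^2/2}\le\tfrac19 .
\end{equation}
Then $\|g\|_{L^1(Q)}\le C\cA_1$. Averaging in $y$ gives $\|f-\bar f\|_{L^1(Q)}\le C\cA_1$, where $\bar f(t,v)=\int f\,dx$.

\smallskip
\emph{Step 2: proof of \eqref{r1}.} Let $\delta(t,x)=\|M(t,x,\cdot)-\bar f(t)\|_{L^1(\R^n)}$. By Step 1 and \eqref{b1}, $\iint\delta\,dx\,dt\le C\cA_1$. Choose a point $(t',x')$ with $\delta(t',x')\le C\cA_1$, and put $c=u(t',x')$. Since $\bar f(t')$ has mass one, $|\rho(t',x')-1|\le\delta(t',x')$. Hence $\|\bar f(t')-\gamma_c\|_1\le C\cA_1$.

Integrating the equation in $x$ and in time gives $\bar f(t)-\bar f(t')=\nabla_v\cdot F_2$ with $\|F_2\|_{L^1(\R^n)}\le\cA_1$. So, for fixed $(t,x)$,
\[
F:=M(t,x,\cdot)-\gamma_c=F_1+\nabla_v\cdot F_2,\qquad\|F_1\|_1\le\delta(t,x)+C\cA_1 .
\]
Comparing $F$ with its mollification at scale $\eps$, we get
\[
\|F\|_1\le C\eps\|\nabla F\|_1+\|F_1\|_1+C\eps^{-1}\|F_2\|_1 .
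\]
Since $F$ is a difference of two Maxwellians, \eqref{b3} gives $\|\nabla F\|_1\le C\|F\|_1$. For a small $\eps=\eps(n)$ we conclude that $\|F\|_1\le2\delta(t,x)+C\cA_1$. Integrating in $(t,x)$ and using \eqref{b1} again proves \eqref{r1}.

\smallskip
\emph{Step 3: proof of \eqref{r2}.} Replacing $f$ by $f(t,x+ct,v+c)$, we may assume that $c=0$. Put $\eta=\Psi(\ell)$. Apply Lemma \ref{kolm}(2) with $g=f-\gamma$ and $R=-af$. The function $Z$ is then the one in Lemma \ref{loc}. For each $x$,
\[
\tfrac12\theta^{-1/2}G_\theta(x-y-\theta v)\gamma(v)\,dy\,dv\,d\theta
\]
is a probability measure on $\T^n\times\R^n\times(0,1)$. So Jensen's inequality gives, for $t>1$,
\[
\eta(t,x)\le C\int_0^1\!\!\iint\theta^{-1/2}G_\theta(x-y-\theta v)\,\Psi\Big(\frac{Z(t-\theta,y,v)}{\gamma(v)}\Big)\gamma(v)\,dy\,dv\,d\theta .
\]
By Minkowski's inequality and \eqref{G},
\[
\|\eta(t)\|_{L^p(\T^n)}\le C\int_0^1\theta^{-\frac12-\frac{3n}2(1-\frac1p)}\,b(t-\theta)\,d\theta,\qquad
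b(t):=\iint\Psi(Z/\gamma)\gamma\,dv\,dy .
\]
This power of $\theta$ belongs to $L^p(0,1)$ exactly when $p<\frac{3n+2}{3n+1}$. By \eqref{l2}, $\int_0^Tb\,dt\le C(\|\eta\|_1+\cA)$. Young's convolution inequality thus bounds $\eta$ in $L^p((1,T)\times\T^n)$. The same argument for $f(T-t,-x,v)$ covers the times in $(0,T-1)$. With norms taken over $(0,T)\times\T^n$, we obtain
\begin{equation}\label{RH}
\|\eta\|_p\le C_p(\|\eta\|_1+\cA).
\end{equation}
The right side is finite, because $\|\eta\|_1\le\|\ell\|_1\le2T$.

On the other hand $\sqrt\eta\le\ell$, so \eqref{r1} gives $\|\eta\|_{1/2}:=(\iint\sqrt\eta)^2\le C\cA$. By the inequalities of H\"older and Young, $\|\eta\|_1\le\eps\|\eta\|_p+C_{p,\eps}\|\eta\|_{1/2}$ for every $\eps>0$. Inserting this in \eqref{RH} with $\eps$ small proves \eqref{r2}.
\end{proof}

We now pass to the entropy. Fix $p_0=1+\frac1{6n+2}$, which is an allowed exponent in \eqref{r2}.

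\begin{corollary}\label{ent}
In Theorem \ref{rigid}, suppose that $\cA\le1$, and let $E_t=\{x:\ell(t,x)>\frac12\}$. There is a function $\Xi\ge0$ with $\int_0^T\Xi\,dt\le C\cA$ such that, for a.e.\ $t$,
\begin{gather}
|E_t|+\int_{\T^n\setminus E_t}\rho|u-c|^2dx\le C\,\Xi(t),\label{e1}\\
\iint f\log\frac f{\gamma_c}\le C\,\Xi(t)+\frac12\int_{E_t}\rho|u-c|^2dx.\label{e2}
\end{gather}
Moreover $\rho\ge\frac12$ outside $E_t$, and
\begin{equation}\label{e3}
\int_0^T\!\!\int_{E_t}\rho\,dx\,dt\le C_p\,\cA^p\qquad\text{for }1<p<\frac{3n+2}{3n+1}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\eta=\Psi(\ell)$, $j=\int(|a|^2+|\xi|^2)f\,dv$ and $\Xi(t)=\int(j+\eta+\eta^{p_0})\,dx$. Then $\int\Xi\le C\cA$ by \eqref{r2}.

On $E_t$ we have $\eta\ge\frac16$ and $\rho\le3\ell\le9\eta$. This gives the bound on $|E_t|$ and, by \eqref{r2}, also \eqref{e3}. Outside $E_t$ we have $|\rho-1|\le\ell\le\frac12$. There \eqref{l1}, translated by $c$, gives $\rho|u-c|^2\le C(\eta+j)$. This proves \eqref{e1}.

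For \eqref{e2} we use the identity
\[
\int f\log\frac f{\gamma_c}\,dv=\int f\log\frac fM\,dv+\rho\log\rho+\frac12\rho|u-c|^2 .
\]
By Gross's inequality the first term on the right is at most $j/2$. Since $\int\rho\,dx=1$, we may replace $\rho\log\rho$ by $\rho\log\rho-\rho+1$ when we integrate in $x$. Outside $E_t$ this quantity is at most $(\rho-1)^2\le C\eta$. On $E_t$ it is at most $C(1+\rho)^{p_0}\le C\eta^{p_0}$. Together with \eqref{e1}, this proves \eqref{e2}.
\end{proof}

\section{Properties of solutions}\label{sec:sol}

\subsection{Structure and normalization}
A conservative model satisfies
\begin{equation}\label{J}
\int\psi(w)\,s\rho\,dx\le\int\psi(u)\,s\rho\,dx\qquad\text{for every convex }\psi:\R^n\to\R .
\end{equation}
Indeed, if $\psi$ is a maximum of finitely many affine functions, then order preservation gives $\psi([u]_\rho)\le[\psi(u)]_\rho$, and we integrate. The general case follows by monotone convergence. Taking $\psi=|\cdot|^2$ gives
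\begin{equation}\label{align}
\int u\cdot(u-w)\,s\rho=\frac12\int\big(|u-w|^2+|u|^2-|w|^2\big)s\rho\ge\frac12\int|u-w|^2s\rho .
\end{equation}
In particular both terms of $D$ are nonnegative, and $H$ is nonincreasing along entropy solutions.

Under \eqref{K}, both marginals of $\phi_\rho(x,y)\rho(x)\rho(y)$ equal $s\rho$. Hence
\begin{equation}\label{K2}
\begin{split}
\int u\cdot(u-w)\,s\rho&=\frac12\iint\phi_\rho(x,y)|u(x)-u(y)|^2\rho(x)\rho(y)\\
&\ge\frac{c_0}2\iint_{|x-y|<r}|u(x)-u(y)|^2\rho(x)\rho(y).
\end{split}
\end{equation}
In this case \eqref{S} holds with $\us(m)=c_0m$, and we make that choice in part (c).

From now on we use only that $s(t,x)$ and $w(t,x)$ satisfy \eqref{S} and \eqref{J}, and also \eqref{K2} in part (c). Consider the substitution
\begin{equation}\label{scale}
f(t,x,v)=\sigma^{-n/2}\tilde f\big(\sqrt\sigma\,t,\ x-t\bar u,\ (v-\bar u)/\sqrt\sigma\big).
\end{equation}
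It preserves these properties, the value of $H$, and \eqref{EI}. It replaces $\sigma$ by $1$, and divides $s$, $\bar s$, $\us$ and $c_0$ by $\sqrt\sigma$. \emph{We therefore assume that $\sigma=1$ and $\bar u=0$.}

By a cutoff in $v$, the equation may be tested between any two times with any smooth $\varphi$ satisfying
\[
|\varphi|+|Y\varphi|+(1+|v|)|\nabla_v\varphi|+|\nabla_v^2\varphi|\le C_\varphi(1+|v|^2).
\]

Let $f$ be an entropy solution. Since $s>0$ $\rho$-a.e., the function $f(t,x,\cdot)$ is admissible for a.e.\ $(t,x)$. The equation reads
\begin{equation}\label{a}
Yf+\nabla_v\cdot(af)=0,\qquad a=-s(\xi+u-w).
\end{equation}
From $\int\xi f\,dv=0$ and \eqref{align} we get
\begin{equation}\label{aD}
\iint s|\xi|^2f\le D,\qquad\iint|a|^2f\le2\bar sD .
\end{equation}

\subsection{Velocities spread at most diffusively}

\begin{lemma}\label{convex}
Let $\mathsf V$ be distributed according to the velocity marginal of $f(0)$, and let $\mathsf N$ be an independent standard Gaussian vector. For every convex $\psi\ge0$ and every $t\ge0$,
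\[
\iint\psi(v)f(t)\le\E\,\psi\big(\mathsf V+\sqrt{2\bar st}\,\mathsf N\big).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\psi$ is Lipschitz. For $\eps>0$ and $0\le t'\le t$ let $\varphi(t',v)=\E\,\psi(v+\sqrt{2\bar s(t-t'+\eps)}\,\mathsf N)$. This function is smooth and convex in $v$, and $\partial_{t'}\varphi=-\bar s\Delta\varphi$. Hence
\begin{align*}
\frac d{dt'}\iint\varphi f&=\iint(s-\bar s)\Delta\varphi\,f+\iint s\,\nabla\varphi(v)\cdot(w-v)f\\
&\le\iint s\big(\varphi(w)-\varphi(v)\big)f\le\int\big(\varphi(w)-\varphi(u)\big)s\rho\le0 .
\end{align*}
We used convexity, then Jensen's inequality in $v$, and then \eqref{J}. Integrate in $t'$ and let $\eps\to0$.
\end{proof}

\subsection{Small dissipation excludes degenerate strength}

\begin{lemma}\label{thick}
There is $\delta_0=\delta_0(n,r,\bar s,\us)>0$ with the following property. If $t\ge T$ and $\int_{t-T}^tD\le\delta_0$, then $\int_{B_r(x)}\rho(t,y)\,dy\ge|B_r|/2$ for all $x\in\T^n$.
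\end{lemma}

\begin{proof}
Choose $\tau\in(T/2,T)$ such that $D(t-\tau)\le\delta_0$, and such that \eqref{S} and \eqref{aD} hold at time $t-\tau$. Partition $\T^n$ into $N_r$ cubes of diameter less than $r$, and let $m\in(0,1)$. At time $t-\tau$, every point $y$ with $\rho(B_r(y))<m$ lies in a cube of mass less than $m$. So these points carry mass at most $N_rm$. At $\rho$-almost every other point, $s\ge\us(m)$. By \eqref{b1} and \eqref{aD},
\begin{equation}\label{fM}
\|(f-M)(t-\tau)\|_{L^1}\le2N_rm+C\sqrt{\delta_0/\us(m)} .
\end{equation}

Fix $\chi\in C^\infty(\T^n)$ supported in $B_r$, with $0\le\chi\le1$ and $\int\chi\ge\frac34|B_r|$. Test \eqref{a} with $\varphi(t',y,v)=\chi(y+(t-t')v-x)$, which satisfies $Y\varphi=0$. By \eqref{aD} and the Cauchy--Schwarz inequality,
\[
\int\chi(y-x)\rho(t,y)\,dy\ge\iint\chi(y+\tau v-x)f(t-\tau,y,v)\,dv\,dy-C\|\nabla\chi\|_\infty\sqrt{\bar s\delta_0}.
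\]
For all $z\in\T^n$ and $u\in\R^n$, the bound $|\hat\chi(k)|\le\int\chi$ and \eqref{Tchoice} give
\[
\int\chi(z+\tau v)\gamma_u(v)\,dv=\sum_k\hat\chi(k)e^{2\pi ik\cdot(z+\tau u)}e^{-2\pi^2\tau^2|k|^2}\ge\frac89\int\chi\ge\frac23|B_r| .
\]
Replacing $f(t-\tau)$ by $M(t-\tau)$ and using \eqref{fM}, we obtain
\[
\int_{B_r(x)}\rho(t,y)\,dy\ge\tfrac23|B_r|-2N_rm-C\sqrt{\delta_0/\us(m)}-C\|\nabla\chi\|_\infty\sqrt{\bar s\delta_0}.
\]
Choose first $m$, and then $\delta_0$, small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}

The next lemma shows that a superlinear error term cannot prevent exponential decay, even when its coefficient grows linearly in time.

\begin{lemma}\label{seq}
Let $H_k\ge0$ be a nonincreasing sequence, and let $\Delta_k=H_k-H_{k+1}$. Let $K\ge1$, $A\ge0$, $\beta>1$ and $\delta>0$. Suppose that
\[
H_{k+1}\le K\Delta_k+A(k+1)\Delta_k^\beta\qquad\text{whenever }\Delta_k\le\delta .
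\]
Then $H_N\le H_0\exp\big(C_1H_0-\frac N{6K}\big)$ for all $N$, where $C_1=C_1(\delta,A,\beta)$.
\end{lemma}

\begin{proof}
Call an index $k<N$ \emph{good} if $H_{k+1}\le2K\Delta_k$. For a good index,
\[
H_{k+1}\le\frac{2K}{2K+1}H_k\le e^{-1/(3K)}H_k .
\]
At most $H_0/\delta$ indices have $\Delta_k>\delta$. Suppose that $k<N$ is not good and that $\Delta_k\le\delta$. Then $K\Delta_k<H_{k+1}/2$, so
\[
0<H_k\le2H_{k+1}\le4AN\Delta_k^\beta .
\]
With $\omega=1-1/\beta$, concavity gives
\[
H_k^\omega-H_{k+1}^\omega\ge\omega H_k^{-1/\beta}\Delta_k\ge\omega(4AN)^{-1/\beta}.
\]
The number of such indices is therefore at most $\omega^{-1}H_0^\omega(4AN)^{1/\beta}$. By Young's inequality this is at most $N/2+C_{A,\beta}H_0$. Hence at least $N/2-C_1H_0$ indices are good, and the claim follows.
\end{proof}

We now fix an entropy solution, normalized as in Section \ref{sec:sol}. Put
\[
H_k=H(2kT),\qquad\Delta_k=H_k-H_{k+1},\qquad J_k=[(2k+1)T,(2k+2)T],\qquad\Lambda=2\bar s+\frac1{s_*}.
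\]
Note that $\Lambda\ge1$, because $s_*\le\bar s$.

Suppose that $\Delta_k\le\delta$, where $\delta=\delta(n,r,\bar s,\us)\le\min\{\delta_0,1/\Lambda\}$ is small. By \eqref{EI}, Lemma \ref{thick} and \eqref{S}, we have $s\ge s_*$ $\rho$-a.e.\ for times in $J_k$. So \eqref{aD} gives
\[
\int_{J_k}\!\iint(|a|^2+|\xi|^2)f\le\Lambda\Delta_k\le1 .
\]
We may thus apply Corollary \ref{ent} on $J_k$, with $\cA\le\Lambda\Delta_k$. It provides a vector $c$, a function $\Xi$ and sets $E_t$, all depending on $k$.

Since $\bar u=0$, we have $\iint f\log(f/\gamma_c)=H(t)+\frac12|c|^2$. Integrating \eqref{e2} over $J_k$ gives
\[
TH_{k+1}+\frac T2|c|^2\le C\Lambda\Delta_k+\int_{J_k}\!\int_{E_t}\rho|u|^2+|c|^2\int_{J_k}\!\int_{E_t}\rho .
\]
By \eqref{e3} with $p=p_0$, the last integral is at most $T/2$ if $\delta$ is small. The terms containing $c$ can then be dropped. Since $\rho|u|^2\le\int|v|^2f\,dv$, we have shown that $\Delta_k\le\delta$ implies
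\begin{equation}\label{window}
H_{k+1}\le K\Delta_k+\int_{J_k}\!\int_{E_t}\!\int|v|^2f,\qquad
\int_{J_k}\!\int_{E_t}\rho\le C_p(\Lambda\Delta_k)^p .
\end{equation}
Here $K=C\Lambda\ge1$, and $1<p<\frac{3n+2}{3n+1}$ is arbitrary.

\subsection*{Proof of (a)}
Since $\sum\Delta_k<\infty$, there are infinitely many $k$ with $\Delta_k\le\min\{\delta,1/k\}$. For these $k$ let $R_k=k^{(1+p_0)/4}$, and insert $|v|^2\le2R_k^2+2(|v|-R_k)_+^2$ in \eqref{window}. By Lemma \ref{convex},
\[
H_{k+1}\le\frac Kk+CR_k^2\Big(\frac\Lambda k\Big)^{p_0}+C\,\E\big(|\mathsf V|-\tfrac12R_k\big)_+^2
+C\,\E\big(\sqrt{4\bar sT(k+1)}\,|\mathsf N|-\tfrac12R_k\big)_+^2 .
\]
The second term is $O(k^{(1-p_0)/2})$. The third tends to zero because $\E|\mathsf V|^2<\infty$. The fourth tends to zero by the Gaussian tail bound, since $R_k/\sqrt k$ is a positive power of $k$. As $H$ is nonincreasing, $H(t)\to0$.

\subsection*{Proof of (b)}
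The condition $q>6n+4$ is equivalent to $\frac{3n+2}{3n+1}(1-\frac2q)>1$. So we can choose an allowed exponent $p$ with $\beta:=p(1-\frac2q)>1$. By Lemma \ref{convex},
\[
\Big(\iint|v|^qf(t)\Big)^{1/q}\le m_q^{1/q}+C_q\sqrt{\bar st}.
\]
H\"older's inequality and \eqref{window} then give
\[
\int_{J_k}\!\int_{E_t}\!\int|v|^2f\le\Big(\int_{J_k}\!\int_{E_t}\rho\Big)^{1-2/q}\Big(\int_{J_k}\!\iint|v|^qf\Big)^{2/q}\le A(k+1)\Delta_k^\beta,
\]
with $A=A(n,q,m_q,\bar s,s_*)$. So Lemma \ref{seq} applies. Taking $N=\lfloor t/2T\rfloor$, we get
\begin{equation}\label{final}
H(t)\le H_N\le2H(0)\exp\Big(C_1H(0)-\frac t{12KT}\Big).
\end{equation}
The rate is $1/(C\Lambda)$. After undoing \eqref{scale}, it becomes
\[
\frac{\sqrt\sigma}{C\,(2\bar s/\sqrt\sigma+\sqrt\sigma/s_*)}\ge\frac1{3C}\min\Big\{\frac\sigma{\bar s},\,s_*\Big\}.
\]

\subsection*{Proof of (c)}
Now $s_*=c_0|B_r|/2$, so $1/c_0\le\Lambda$. Let $\Delta_k\le\delta$. Choose $t\in J_k$ at which \eqref{e1}, \eqref{e2} and \eqref{K2} hold and
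\[
\Xi(t)+\Lambda D(t)\le C\Lambda\Delta_k .
\]
After decreasing $\delta$, \eqref{e1} gives $|E_t|\le|B_r|/2$. Since $\rho\ge\frac12$ outside $E_t$, we have $\int_{B_r(x)\setminus E_t}\rho\ge|B_r|/4$ for every $x$. Integrate the inequality
\[
|u(x)-c|^2\le2|u(x)-u(y)|^2+2|u(y)-c|^2
\]
against $\rho(x)\rho(y)$ over the set $\{|x-y|<r,\ y\notin E_t\}$. By \eqref{K2} and \eqref{e1},
\[
\frac{|B_r|}4\int\rho|u-c|^2dx\le\frac4{c_0}D(t)+C\,\Xi(t)\le C\Lambda\Delta_k .
\]
Then \eqref{e2} gives $H_{k+1}\le H(t)\le C|B_r|^{-1}\Lambda\Delta_k$. Lemma \ref{seq} with $A=0$ and $K=C\Lambda/|B_r|$ yields \eqref{final}. Undoing \eqref{scale} as in (b) gives the stated rate. \qed

\section{Models with constant strength}

Corollary \ref{cor} follows from Theorem \ref{main} and the next proposition. Its proof is a standard regularization argument, which we include for completeness.

\begin{proposition}\label{identity}
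Suppose that the model is conservative and that $s$ is a positive constant. Then every weak solution with $H(0)<\infty$ is an entropy solution, and \eqref{EI} holds with equality.
\end{proposition}

\begin{proof}
Normalize by \eqref{scale}, and work on a bounded time interval. The equation is
\[
Yf=s\Delta_vf-\nabla_v\cdot(bf),\qquad b=s(w-v).
\]
By \eqref{J}, $\iint|b|^2f$ is bounded in time.

Let $\Gamma(z)$ be the probability density on $\R^{2n}$ proportional to $e^{-\sqrt{1+|z|^2}}$. Put
\[
\Gamma^\eps_t(x,v)=\eps^{-2n}\Gamma\big((x-tv)/\eps,\ v/\eps\big),\qquad F^\eps(t)=\Gamma_t^\eps*_{x,v}F(t),
\]
where functions $F$ are extended periodically in $x$. Since $Y\Gamma^\eps=0$, this smoothing commutes with $Y$. Hence
\[
Yf^\eps=s\Delta_vf^\eps-\nabla_v\cdot(bf)^\eps .
\]
The first and second derivatives of $\Gamma^\eps$ in $(x,v)$ are bounded by $C_\eps\Gamma^\eps$. So $f^\eps>0$ has the same property. In particular $\log f^\eps$ is Lipschitz in $(x,v)$. As $f^\eps$ has unit mass and bounded energy, it follows that $|\log f^\eps|\le C_\eps(1+|v|)$. Every term in the equation for $f^\eps$ is integrable with the weight $1+|v|$. We may therefore multiply by $1+\log f^\eps$ and integrate:
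\begin{equation}\label{reg}
\Big[\iint f^\eps\log f^\eps\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\iint\frac{-s|\nabla_vf^\eps|^2+(bf)^\eps\cdot\nabla_vf^\eps}{f^\eps}.
\end{equation}

We need two facts about the limit $\eps\to0$. First, $\iint f^\eps\log f^\eps\to\iint f\log f$ at each time. The upper bound is Jensen's inequality. The lower bound follows from lower semicontinuity of relative entropy and convergence of second moments. The second moments also bound these integrals from below, uniformly for $\eps\le1$.

Second, let $\alpha\in L^2(f\,dt\,dx\,dv)$. Then $|(\alpha f)^\eps|^2/f^\eps\le(|\alpha|^2f)^\eps$, and the right side converges to $|\alpha|^2f$ in $L^1$. By generalized dominated convergence along subsequences,
\begin{equation}\label{strong}
(\alpha f)^\eps/\sqrt{f^\eps}\to\alpha\sqrt f\quad\text{in }L^2_{t,x,v}.
\end{equation}

Take $t_1=0$ in \eqref{reg} and use the Cauchy--Schwarz inequality. This shows that the entropy of $f$ stays finite and that $\nabla_v\sqrt{f^\eps}$ is bounded in $L^2_{t,x,v}$. Hence $\nabla_vf=\alpha f$ for some $\alpha\in L^2(f)$. By \eqref{strong} we can pass to the limit in \eqref{reg}. Now add the energy identity $\frac d{dt}\iint\frac12|v|^2f=sn+\iint b\cdot vf$, and use $\iint\alpha\cdot vf=-n$. With $\xi=\alpha+v-u$, the result is
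\[
\frac{dH}{dt}=\iint(b-s\alpha)\cdot(\alpha+v)f=-\iint s(\xi+u-w)\cdot(\xi+u)f=-D,
\]
in integrated form between any two times.
\end{proof}

\begin{remark}[Optimality of the rate]\label{sharp}
Take $s$ constant and $[u]_\rho=\int u\rho\,dx$, and let $\bar u=0$. Then $\bar s=s_*=s$, and \eqref{FPA} is the linear kinetic Fokker--Planck equation.

Let $f(0)=(1+\cos2\pi x_1)\mu$. The displacement of the associated Langevin particle is a centered Gaussian, independent of the initial position. Its variance per coordinate is $2\sigma s^{-2}(st-1+e^{-st})\le2\sigma t/s$. Hence
\[
\|f(t)-\mu\|_1\ge\iint\cos(2\pi x_1)f(t)\ge\tfrac12e^{-4\pi^2\sigma t/s}.
\]
If instead $f(0)$ is the spatially homogeneous Gaussian of variance $2\sigma$, then $f(t)$ is Gaussian with variance $\sigma(1+e^{-2st})$, and $H(t)\sim\frac n4e^{-4st}$. So for this model \eqref{decay} cannot hold for all data with any $\lambda>\min\{8\pi^2\sigma/s,\ 4s\}$.
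\end{remark}

\end{document}
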